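\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CE}{\textup{\textsc{Cluster Editing}}}
\newcommand{\UBP}{\textup{\textsc{Unary Bin Packing}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\score}{score}

\title{Short Proofs for Cluster Editing on Cographs\\ and Trivially Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\CE{} asks how many adjacencies of a graph must be changed to turn it into a
disjoint union of cliques. Lafond, L\'opez S\'anchez and Luo proved that the
problem is NP-complete on cographs and solvable in cubic time on trivially
perfect graphs. For the variant with exactly $p$ clusters, they proved
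W[1]-hardness and an ETH lower bound on cographs, and gave an
$n^{O(cw\cdot p)}$ time algorithm for clique-width $cw$.

We give short proofs of all these results. Hardness follows from one identity
for the cost of a clustering in a join of two cluster graphs. The clique-width
algorithm follows from one replacement argument. For trivially perfect graphs,
a top-down induction shows that some optimal clustering cuts the underlying
rooted forest into subtrees, and a standard tree recurrence then finds the
optimum in quadratic time.
\end{abstract}

\section{Introduction}

Similarity data are often recorded as a graph, with an edge between two objects
that look alike. Error-free data on well-separated groups would give a
\emph{cluster graph}, meaning a disjoint union of cliques. \CE{}, or unweighted
\textsc{Correlation Clustering}, recovers the groups by looking for the cluster
graph nearest to the input~\cite{BBC,SST}.

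The problem is NP-hard~\cite{BBC,SST}, and much of the work on it is
parameterized. With a budget of $k$ edits, classical results include an
$O^*(1.62^k)$ time algorithm~\cite{Bocker} and a kernel on $2k$
vertices~\cite{CM}. The variant $p$-\CE{}, which demands exactly $p$ clusters,
is NP-hard already for $p=2$~\cite{SST} and has a $2^{O(\sqrt{pk})}n^{O(1)}$
time algorithm~\cite{FKPPV}.

One can also restrict the input graph. On \emph{cographs}, the graphs without
an induced $P_4$, Gao, Hare and Nastos~\cite{GHN} solved the deletion-only
problem greedily, and Galesi, Huynh, Patey and Ranjbar~\cite{GHPR} later
shortened the proof. The editing problem was settled by Lafond, L\'opez
S\'anchez and Luo~\cite{LLL}. They showed that it is hard on cographs but
tractable on \emph{trivially perfect graphs} (TPGs), where an induced $C_4$ is
excluded as well. Since then, Bringmann, D\"urr and W\k{e}grzycki~\cite{BDW}
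have removed the logarithm from the lower bound of~\cite{LLL}, by feeding a
stronger bin packing bound into the same reduction. Derakhshan et
al.~\cite[Theorem~6]{DGRWW} have shown that a bound on the number of clusters
makes the problem NP-hard even on cluster graphs. For unconstrained \CE{} on
cographs and on TPGs, we know of no proofs other than those of~\cite{LLL}.

\vspace{3mm}
\noindent\textbf{Our contributions.}
We reprove the whole main theorem of~\cite{LLL} without using any of its
lemmas. (Lemma numbers for~\cite{LLL} refer to its arXiv version.)

The largest saving is on TPGs. The proof in~\cite{LLL} first establishes
\emph{single growth}: in some optimal clustering, at most one cluster extends
out of each subtree of the cotree. This takes a layered count of the edges
between two interleaved clusters and an iterated rearrangement (Lemmas~2 and~3
there). It then shows that the growing cluster is a largest one, and analyzes a
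table that is only guaranteed to be correct on certain entries (Lemmas~4
and~5). We work from the root downwards instead. In that order two clusters
never get to interleave, so the count and the rearrangement are not needed. The
conclusion is that clusters are subtrees of a forest, and every entry of our
table has an exact meaning. We borrow two devices from the proof of their
Lemma~4: maximizing the number of clusters, and exchanging part of a cluster
for a larger cluster.

For hardness we follow~\cite{LLL} in encoding bins and items as the cliques on
the two sides of a join. There the bin cliques are made very large, and optimal
solutions are analyzed with the critical clique lemma, a three-way case
distinction and the Cauchy--Schwarz inequality. We represent a bin of capacity
$b$ by a clique on just $b+1$ vertices. The cost of \emph{every} clustering is
then a constant plus nonnegative terms, which all vanish exactly for packings.

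For clique-width we keep the count matrices of~\cite{LLL}, so the idea of that
algorithm is theirs. We store one partial solution per matrix, which removes
the need for NLC-width and for explicit recurrences.

Apart from standard linear-time decompositions of cographs and TPGs, the only
result we import is the hardness of \UBP{}, which is also the starting point
of~\cite{LLL}. In the statement below, $n$ counts the vertices, $p$ is part of
the input, and ETH is the Exponential Time Hypothesis.

\begin{theorem}[Lafond, L\'opez S\'anchez and Luo~\cite{LLL}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item On cographs, \CE{} is NP-complete. On trivially perfect graphs it has an
$O(n^3)$ time algorithm, and in fact an $O(n^2)$ time algorithm.
\item Given a clique-width expression with $cw$ labels, $p$-\CE{} can be solved
in time $n^{O(cw\cdot p)}$. Under ETH, there are no functions $f,g$ for which
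it can be solved in time $f(p)n^{g(cw)\cdot o(p/\log p)}$.
\item On cographs, $p$-\CE{} is NP-complete, and it is W[1]-hard with respect
to~$p$.
\item On cographs, $p$-\CE{} can be solved in time $n^{O(p)}$. Under ETH, there
is no function $f$ for which it can be solved on cographs in time
$f(p)n^{o(p/\log p)}$.
\end{enumerate}
\end{theorem}

The quadratic bound is not stated in~\cite{LLL}, but it comes from a standard
counting argument that would apply to their recurrence too.

\section{Preliminaries}

Let $G=(V,E)$ be a simple graph on $n$ vertices, and write
$[p]=\{1,\dots,p\}$. A \emph{clustering} $\C$ is a partition of $V$ into
nonempty \emph{clusters}, and it is a \emph{$p$-clustering} if $|\C|=p$. Its
\emph{cost} is the number of edges between different clusters plus the number
of non-edges inside clusters. Given $G$ and an integer $t$, \CE{} asks for a
clustering of cost at most $t$, and $p$-\CE{} asks for a $p$-clustering of cost
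at most $t$. Both problems are in NP. A clustering of minimum cost is called
\emph{optimal}.

We use the usual signs of correlation clustering~\cite{BBC}. For distinct
vertices $u,v$, put $\sigma(u,v)=1$ if $uv\in E$ and $\sigma(u,v)=-1$
otherwise. Then
\begin{equation}\label{eq:score}
\cost(\C)=|E|-\score(\C),\qquad\text{where}\quad
\score(\C)=\sum_{C\in\C}\ \sum_{\{u,v\}\subseteq C}\sigma(u,v).
\end{equation}
Here and below, pairs are unordered and consist of distinct vertices. For
disjoint sets $X,Y$, put $\sigma(X,Y)=\sum_{x\in X,\,y\in Y}\sigma(x,y)$. This
is the change in score when two clusters $X$ and $Y$ are merged.

\vspace{2mm}
\noindent\textbf{Cographs, cotrees and forests.}
The \emph{join} of two vertex-disjoint graphs is their union together with all
edges between them. Cographs are the graphs built from single vertices by
disjoint unions and joins. A \emph{binary cotree} is the parse tree of such a
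construction, and one can be computed in linear time~\cite{CPS}. For TPGs we
use a different representation.

\begin{proposition}[\cite{Wolk,YCC}; see also~\cite{BHSW}]\label{prop:forest}
For every TPG $G$ there is a rooted forest $F$ on $V$ such that two vertices
are adjacent in $G$ if and only if one is a proper ancestor of the other in
$F$. Such a forest can be computed in time $O(n+|E|)$.
\end{proposition}

\noindent\textbf{Clique-width.}
A \emph{$k$-expression} builds a graph with vertex labels in $[k]$ by four
operations: create a labeled vertex; take the disjoint union of two graphs; add
all edges between two distinct labels; rename one label to another. The
\emph{clique-width} of $G$ is the least $k$ for which $G$ has a
$k$-expression~\cite{CO}. A binary cotree yields a $2$-expression: keep all
labels equal to $1$, and perform a join by temporarily giving label $2$ to one
operand.

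Consider a rooted binary tree with leaf set $V$, and let $L(x)$ be the set of
leaves below a node $x$. Group the vertices of $L(x)$ by their neighborhoods in
$V\setminus L(x)$, and call the groups the \emph{classes} of $x$. We call the
tree a \emph{$k$-decomposition} of $G$ if each node has at most $k$ classes.
(This is the notion behind module-width~\cite{Rao}.) We need two well-known
examples.
\begin{itemize}
\item A binary cotree is a $1$-decomposition, since each operation above $x$
treats all vertices of $L(x)$ alike.
\item The parse tree of a $k$-expression, with its unary nodes suppressed, is a
$k$-decomposition. Indeed, every edge leaving $L(x)$ is created above $x$, and
two vertices with the same label at $x$ are treated alike by all operations
above $x$.
\end{itemize}

\section{Cluster editing on cographs}

In \UBP{} we receive positive integer item sizes $a_1,\dots,a_m$, written in
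unary, and positive integers $b$ and $p$. The question is whether the items fit
into $p$ bins of capacity $b$. Let $N$ denote the length of the instance.

\begin{proposition}[\cite{GJ,JKMS}]\label{prop:bin}
\UBP{} is NP-hard, and W[1]-hard with respect to $p$. Under ETH, there is no
function $f$ for which it can be solved in time $f(p)N^{o(p/\log p)}$.
\end{proposition}

Let $a=\sum_i a_i$. The instance is trivial to decide if $p\ge m$, $b\ge a$ or
$a>pb$. Otherwise $a\le pb\le ma\le N^2$, and we add $pb-a$ items of size $1$.
This does not change the answer, since the new items fill whatever space a
packing leaves. So we may assume that the sizes sum to $pb\le N^2$, where $N$
is the original length. Any packing then fills every bin exactly.

The reduction rests on the following identity. Let $G$ be the join of two
cluster graphs with vertex sets $I$ and $J$, and call their connected
components \emph{blocks}. Let $q$ be the number of pairs of vertices that lie
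in a common block, and put
\[
t=(|I|-1)|J|-q .
\]

\begin{lemma}\label{lem:identity}
Let $\C$ be a clustering of $G$ that separates exactly $r$ of these $q$ pairs.
For $C\in\C$, let $d_C=|C\cap I|-|C\cap J|$. Then
\begin{equation}\label{eq:identity}
\cost(\C)=t+2r+\sum_{C\in\C}\frac{d_C(d_C-1)}{2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varepsilon_v=1$ for $v\in I$ and $\varepsilon_v=-1$ for $v\in J$. Then
$\sigma(u,v)=2-\varepsilon_u\varepsilon_v$ if $u$ and $v$ share a block, and
$\sigma(u,v)=-\varepsilon_u\varepsilon_v$ otherwise. Squaring
$d_C=\sum_{v\in C}\varepsilon_v$ gives
\[
\sum_{\{u,v\}\subseteq C}\varepsilon_u\varepsilon_v
=\frac{d_C^2-|C|}{2}=\frac{d_C(d_C-1)}{2}-|C\cap J| .
\]
Hence $\score(\C)=2(q-r)+|J|-\sum_C d_C(d_C-1)/2$. Subtracting this from
$|E|=|I||J|+q$ gives~\eqref{eq:identity}.
\end{proof}

\begin{theorem}\label{thm:hard}
On joins of two cluster graphs, and hence on cographs, \CE{} and $p$-\CE{} are
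NP-complete. On these graphs $p$-\CE{} is also W[1]-hard with respect to $p$,
and under ETH it cannot be solved in time $f(p)n^{o(p/\log p)}$ for any $f$.
\end{theorem}

\begin{proof}
Take a bin packing instance with $\sum_i a_i=pb$. Let $I$ consist of one block
of size $b+1$ for each of the $p$ bins, and let $J$ consist of one block of
size $a_i$ for each item $i$. Define $G$ and $t$ as above. Since $d(d-1)\ge0$
for every integer $d$, Lemma~\ref{lem:identity} shows that a clustering has
cost at most $t$ if and only if it splits no block and has $d_C\in\{0,1\}$ for
every cluster $C$.

Given a packing, put the block of each bin together with the blocks of its
items. No block is split and every $d_C$ equals $1$, so this is a
$p$-clustering of cost $t$.

Conversely, take a clustering of cost at most $t$, with any number of clusters.
As $\sum_C d_C=|I|-|J|=p$, exactly $p$ clusters have $d_C=1$. Each of them
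meets $I$ and so contains a bin block. There are only $p$ bin blocks, so each
of these clusters contains exactly one, and therefore contains exactly $b$
vertices of $J$. This accounts for all $pb$ vertices of $J$. No item block is
split, so we have a packing.

Thus $(G,t)$ is equivalent to the packing instance both for \CE{} and for
$p$-\CE{}. The construction takes polynomial time, preserves $p$, and has
$n=p(2b+1)\le 3N^2$. All claims now follow from Proposition~\ref{prop:bin}.
\end{proof}

A $2$-expression of a cograph can be found in polynomial time, so $g(cw)$ is
bounded by a constant on these instances.

\begin{corollary}\label{cor:cw}
Under ETH, there are no functions $f,g$ for which $p$-\CE{} can be solved in
time $f(p)n^{g(cw)\cdot o(p/\log p)}$, even when a $cw$-expression is supplied.
\end{corollary}

\subsection*{An $n^{O(p\cdot cw)}$ time algorithm}

We treat clusterings as colorings with $p$ colors. The rest of the graph sees a
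coloring of $L(x)$ only through the number of vertices of each color in each
class, so one coloring per choice of these numbers is enough.

\begin{theorem}\label{thm:xp}
Given a $k$-decomposition of $G$, one can solve $p$-\CE{} in time
$(n+1)^{2kp}\,n^{O(1)}$.
\end{theorem}

\begin{proof}
We may assume $k,p\le n$. The \emph{cost} of a coloring $L(x)\to[p]$ is the
cost in $G[L(x)]$ of the clustering that groups vertices by color. Its
\emph{profile} lists, for each class of $x$ and each color, the number of
vertices of that class and color. There are at most $(n+1)^{kp}$ profiles
at~$x$.

We compute a set $R_x$ of colorings of $L(x)$ for each node $x$, from the
leaves up. At a leaf, take all $p$ colorings. At a node $x$ with children
$y,z$, combine every member of $R_y$ with every member of $R_z$, and among
these candidates keep one of least cost for each profile that occurs. At the
root, return a cheapest stored coloring that uses all $p$ colors. Each node has
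at most $(n+1)^{2kp}$ candidates, which gives the time bound.

For correctness, consider a coloring of $V$, and replace its restriction to
$L(x)$ by a coloring with the same profile and no greater cost. Each color is
used as often as before. The total cost does not increase: pairs outside $L(x)$
are untouched, and the contribution of a pair with $u\in L(x)$ and
$v\notin L(x)$ depends on $u$ only through its class and its color.

Now start from a cheapest coloring of $V$ that uses all $p$ colors, and visit
the internal nodes in postorder. When we reach $x$, the restrictions to its
children $y,z$ lie in $R_y$ and $R_z$ by induction. So the restriction to
$L(x)$ is a candidate, and we replace it by the member of $R_x$ with the same
profile. We end with a coloring that is stored at the root, uses all $p$
colors, and costs no more than the initial one.
\end{proof}

The two examples of decompositions in the preliminaries give the following.

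\begin{corollary}\label{cor:xp}
One can solve $p$-\CE{} in time $n^{O(cw\cdot p)}$ from a $cw$-expression, and
in time $n^{O(p)}$ on cographs.
\end{corollary}

\section{Cluster editing on trivially perfect graphs}

Let $G$ be a TPG and let $F$ be its forest from Proposition~\ref{prop:forest}.
We will show that clusters can be taken to be connected in $F$. The idea is
that a cluster has no reason to skip a vertex $v$ on its way to the descendants
of $v$. If the cluster of $v$ is large, it is better to take that cluster in
place of those descendants. If it is small, it is better to take $v$ in
addition to them.

Let $T_v$ be the set consisting of $v$ and its descendants. We use two facts
about adjacency in $G$. First, $v$ is adjacent to every other vertex of $T_v$.
Second, for every $x\in T_v$, the neighbors of $x$ outside $T_v$ are exactly
the proper ancestors of $v$. We say that a cluster \emph{leaves} $T_v$ if it
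has vertices both inside and outside $T_v$.

\begin{lemma}\label{lem:subtrees}
Among the optimal clusterings of $G$, let $\C$ have the most clusters. Then
every cluster of $\C$ is connected in $F$.
\end{lemma}

\begin{proof}
By the choice of $\C$, splitting a cluster strictly lowers the score. That is,
\begin{equation}\label{eq:split}
\sigma(Y,Z)>0\quad\text{whenever a cluster is partitioned into nonempty sets
$Y$ and $Z$.}
\end{equation}
In particular, some edge of $G$ joins $Y$ to $Z$. So a cluster that leaves
$T_v$ contains a proper ancestor of $v$, and no cluster leaves $T_v$ when $v$
is a root. We prove the following by induction on the depth of $v$:
\begin{center}
\emph{every cluster that leaves $T_v$ contains both $v$ and its parent.}
\end{center}

This is vacuous for roots, so let $v$ have parent $u$. A cluster that leaves
$T_v$ contains a proper ancestor of $v$. Either that ancestor is $u$, or the
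cluster also leaves $T_u$ and contains $u$ by induction. Hence only the cluster
$C$ of $u$ can leave $T_v$.

Suppose that $C$ leaves $T_v$ but $v$ lies in another cluster $C'$. Then
$C'\subseteq T_v$. Let $Y=C\cap T_v$ and $Z=C\setminus T_v$. The number
$\tau=\sigma(\{x\},Z)$ is the same for all $x\in T_v$, and $\tau>0$ because
$\tau|Y|=\sigma(Y,Z)>0$ by~\eqref{eq:split}.
\begin{itemize}
\item If $|C'|>|Y|$, replace the clusters $Y\cup Z$ and $C'$ by $Y$ and
$C'\cup Z$. The score rises by $\tau(|C'|-|Y|)>0$.
\item If $|C'|\le|Y|$, move $v$ from $C'$ to $C$. The score rises by
$\tau+|Y|-(|C'|-1)>0$.
\end{itemize}
Both cases contradict optimality, which completes the induction.

Finally, let $x$ and $y$ lie in one cluster. They are in the same tree of $F$,
since no cluster leaves the tree of a root. Consider an edge of the path from
$x$ to $y$ in $F$, and let $v$ be its lower end. Exactly one of $x,y$ is in
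$T_v$, so the cluster leaves $T_v$ and contains both ends of the edge. It
therefore contains the whole path.
\end{proof}

It remains to find the best partition of $F$ into connected sets. As in
classical tree partitioning~\cite{Lukes}, we attach the children of a vertex
one at a time and record the size of the part that contains it.

\begin{theorem}\label{thm:tpg}
On trivially perfect graphs, \CE{} has an $O(n^2)$ time algorithm.
\end{theorem}

\begin{proof}
Call a partition of a set of vertices \emph{connected} if each of its parts is
connected in $F$. Let $S$ consist of a vertex $v$ and the sets $T_w$ for some
of its children $w$. For $1\le i\le|S|$, let $D_S[i]$ be the maximum score of a
connected partition of $S$ in which the part of $v$ has size $i$. Also put
$D_S[0]=\max_{i\ge1}D_S[i]$. We process the vertices $v$ from the leaves up,
starting each time from $D_{\{v\}}[1]=0$ and adding children until $S=T_v$.

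Let $w$ be a child of $v$ that is not yet in $S$. The only edge of $F$ between
$S$ and $T_w$ is $vw$. So the connected partitions of $S\cup T_w$ are exactly
those obtained from a connected partition of $S$ and one of $T_w$, by either
merging the parts of $v$ and $w$ or keeping them apart. Every vertex of $T_w$
is adjacent in $G$ to $v$ and to no other vertex of $S$. If the parts of $v$
and $w$ have sizes $i$ and $j$, merging them therefore adds
$j-j(i-1)=j(2-i)$ to the score. Letting $j=0$ stand for keeping them apart, we
get, for $\ell\ge 1$,
\[
D_{S\cup T_w}[\ell]=
\max_{\substack{i+j=\ell\\ 1\le i\le|S|,\ 0\le j\le|T_w|}}
\bigl(D_S[i]+D_{T_w}[j]+j(2-i)\bigr).
\]
By~\eqref{eq:score} and Lemma~\ref{lem:subtrees}, the minimum cost of a
clustering of $G$ is $|E|-\sum_\rho D_{T_\rho}[0]$, where $\rho$ ranges over
the roots of $F$. An optimal clustering is recovered by tracing back the
maxima.

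Adding $T_w$ to $S$ takes time $O(|S||T_w|)$, which we charge to the pairs with
one vertex in $S$ and the other in $T_w$. Those two vertices stay in the same
set from then on, so no pair is charged twice. The total time is $O(n^2)$.
\end{proof}

Theorem~\ref{thm:main} is now proved. Its hardness statements are
Theorem~\ref{thm:hard} and Corollary~\ref{cor:cw}, and its algorithms are
Corollary~\ref{cor:xp} and Theorem~\ref{thm:tpg}.

\vspace{2mm}
\noindent\textbf{Open problems.}
The authors of~\cite{LLL} ask for the complexity of $p$-\CE{} on TPGs. Cluster
graphs are TPGs, and the sum-of-squares argument of~\cite{DGRWW} gives
NP-hardness already there. That argument can also be read off
Lemma~\ref{lem:identity}. Take $J=\emptyset$ and let $I$ consist of the item
blocks, of total size $pb$. A $p$-clustering then costs
$2r-q+\sum_C\binom{|C|}{2}$. By strict convexity this is at least
$p\binom{b}{2}-q$, with equality exactly when the clustering is a packing. So
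all the lower bounds for $p$-\CE{} in Theorem~\ref{thm:hard} hold on cluster
graphs.

Our arguments do not answer two other questions of~\cite{LLL}: whether time
$n^{O(p+cw)}$ is attainable, and whether \CE{} is tractable on
$\{P_4,2K_2\}$-free graphs. It would also be interesting to know whether
Lemma~\ref{lem:subtrees} leads to a subquadratic algorithm when a TPG is given
by its forest.

\end{document}
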